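\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{protocol}{Protocol}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{P^{\mathrm{PR}}}
\newcommand{\Pc}{P^{\mathrm{c}}}
\newcommand{\Ns}{N^{\mathrm{scratch}}}

\begin{document}

\title{Multi-User Non-Locality Amplification\\ with Fewer Channels or None}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ebbe and Wolf showed that weak $n$-party Popescu-Rohrlich (PR) boxes with noise on a single input can be distilled to the algebraic maximum, and that other full-correlation boxes can be amplified if some of the parties communicate. We give a protocol, based on two coupled random walks, that needs no communication for many of these boxes. They include the $n$-party majority box and, up to permutation, every three-party full-correlation box but one. We also prove lower bounds on the number of channels. These show that the exception is real, give the exact optimum for a large class of boxes, and correct a bound in the earlier work.

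We further distill $n$-party PR boxes with noise on two inputs. For two parties, this covers entire four-dimensional faces of the non-local simplex, where dimension two was known. A related protocol distills a set of dimension six, which is the largest possible.
\end{abstract}

\begin{IEEEkeywords}
Correlation distillation, full-correlation boxes, multi-party non-locality, random walks, wirings
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{M}{easurements} on entangled systems produce correlations that shared classical information cannot reproduce~\cite{bell}. The non-signaling principle allows still stronger ones, such as the Popescu-Rohrlich (PR) box~\cite{pr}, which quantum theory excludes~\cite{tsi}. One argument against such boxes is that good approximations of them make communication complexity trivial~\cite{vandam,cc}. How far this argument reaches depends on \emph{distillation}: which weak boxes can be turned into almost perfect ones by local wirings?

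For two parties, the first distillation protocol is due to Forster, Winkler, and Wolf~\cite{fww}. Brunner and Skrzypczyk~\cite{bs} reached the PR box from arbitrarily weak boxes with noise on one input. The boxes violating a given CHSH inequality lie in an eight-dimensional simplex, and Brito, Moreno, Rai, and Chaves~\cite{brito} distilled twelve of its two-dimensional faces to the PR box. They asked whether the same is possible for sixteen three-dimensional faces. Further protocols appear in~\cite{hr,ewc,algebra}. On the negative side, Beigi and Gohari~\cite{bg} proved that wirings cannot increase maximal correlation.

For more parties, XOR and two-copy protocols were studied in~\cite{hsuwu,lateef}. Ebbe and Wolf~\cite{ew} extended the result of~\cite{bs} to the $n$-party PR box. For other full-correlation boxes, they isolate a PR box on a subset of the parties and let the others forward their data over one-way channels. They call this \emph{amplification}. In later work~\cite{ew2}, they replace the channels by the assumption that the interfaces of a box can be redistributed, so that one party may hold several of them. We know of no earlier protocol that, without either assumption, takes even the noisy three-party Svetlichny box to the perfect one.

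We work in the model of~\cite{ew}, with one interface per party, and obtain the following results.
\begin{itemize}
\item The parties outside the isolated PR box need not communicate if there is only one of them, or if they can isolate a PR box of their own (Theorem~\ref{thm:two}). The majority box on $n$ parties, for which the bound of~\cite{ew} is $n-1$ channels, then needs none. For $n=3$, this is the Svetlichny box.
\item The $n$-party PR box can be distilled from noise on two adjacent inputs instead of one (Theorem~\ref{thm:npr}). The case $n=2$ answers the question of~\cite{brito}. The set of bipartite boxes that can be distilled to the PR box has dimension exactly six (Corollary~\ref{cor:dim}).
\item We bound the number of channels from above and from below (Section~\ref{sec:amp}). For weak boxes, the bounds meet for all three-party functions and for several infinite families.
\end{itemize}
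Sections~\ref{sec:boxes} and~\ref{sec:red} fix the framework. Section~\ref{sec:ex} contains examples, one of which shows that the general bound stated in~\cite[Theorem~5]{ew} does not always hold.

\section{Boxes and Control Sets}\label{sec:boxes}
\subsection{Full-Correlation Boxes}
Let $[n]=\{1,\dots,n\}$. An \emph{$n$-partite box} is a conditional distribution $P(\mathbf a|\mathbf x)$, with $\mathbf a,\mathbf x\in\{0,1\}^n$, in which the marginal of any set of parties depends only on their own inputs. It is \emph{local} if shared randomness suffices to simulate it.

\begin{definition}[Full-Correlation Box]
For a Boolean function $f$, the box $P^f$ outputs a uniformly random string of parity $f(\mathbf x)$. For $f=0$, this is the local even-parity box $\Pc$. For $f=x_1\cdots x_n$, it is the $n$-PR box $\PR_n$.
\end{definition}

Every $f$ is, in a unique way, an XOR of products $\prod_{i\in I}x_i$. We call the sets $I$ with $|I|\ge2$ that occur the \emph{monomials} of $f$. The other terms form the affine part $f_l$.

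\begin{definition}[Imperfect Box~\cite{ew}]
For $0<\varepsilon<1$, let
\begin{equation}
P^f_\varepsilon=\varepsilon P^f+(1-\varepsilon)P^{f_l}\ .
\end{equation}
For $f=x_1\cdots x_n$, we write $\PR_{n,\varepsilon}$.
\end{definition}

The affine part can be added or removed locally, so we assume $f_l=0$ and $f\neq0$. The output parity of $P^f_\varepsilon$ is then even if $f(\mathbf x)=0$, and odd with probability $\varepsilon$ if $f(\mathbf x)=1$. In the latter case, $P^f_{1/2}$ outputs $n$ independent uniform bits.

\subsection{Control Sets}
\begin{definition}[Control Set]
A non-empty set $A\subseteq[n]$ is a control set of $f$ if there is a witness $\mathbf y\in\{0,1\}^n$ with $f(\mathbf y)=1$ such that $f(\mathbf y')=0$ for all $\mathbf y'\ne\mathbf y$ that agree with $\mathbf y$ outside $A$.
\end{definition}

Thus, with the other inputs fixed, $f$ is the AND of the inputs in $A$ up to negations. Non-empty subsets of control sets are control sets. Every inclusion-minimal monomial is a control set, with its indicator vector as witness.

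\section{Reductions}\label{sec:red}
\subsection{Protocols and Resource Inequalities}
A protocol uses shared randomness and finitely many copies of a box. Party $i$ has access only to the $i$th interface of each copy. It may query the copies adaptively and in an order of its own. We write $R\to^*P$ if protocols using the resource $R$ approximate $P$ arbitrarily well on every input. The result of a fixed protocol depends continuously on the boxes it uses, so $\to^*$ is transitive.

For a directed graph $G$ on $[n]$, the resource $C(G)$ has one one-way channel per edge. As in~\cite[Section~V]{ew}, a channel may be used any number of times.

\begin{definition}[Channel Number]
$N_\varepsilon(f)$ is the least number of edges of a graph $G$ with $\{P^f_\varepsilon,C(G)\}\to^*P^f$.
\end{definition}

Without boxes, one needs $\Ns(f)=v-c$ channels~\cite[Theorem~4]{ew}. Here, $v$ is the number of parties that occur in monomials, and $c$ is the number of connected components of the hypergraph that the monomials form on these parties.

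\subsection{Basic Reductions}
The parties \emph{compute} a function $g$ if the XOR of their outputs equals $g$, up to an arbitrarily small error probability. Computing $g$ suffices for simulating $P^g$, because XORing the output of $\Pc$ makes a string uniform among those of its parity. The following facts are known.

\begin{lemma}\label{lem:known}
Let $0<\varepsilon<1$.
\begin{enumerate}
\item[(a)] $P^f_\varepsilon\to^*P^f_{1/2}$ \emph{\cite{fww}}.
\item[(b)] $\PR_{n,\varepsilon}\to^*\PR_n$ \emph{\cite{bs}, \cite[Theorem~1]{ew}}.
\item[(c)] With $n$-PR boxes, the parties can compute any Boolean function of finite local data \emph{\cite{vandam,ew}}.
\item[(d)] The same holds if, for every two parties, all parties together can compute the product of one bit held by each of the two \emph{\cite{bp}}.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For (a), the XOR of $m$ copies is $P^f_{\varepsilon'}$ with $1-2\varepsilon'=(1-2\varepsilon)^m$. Part (b) is the cited theorem. For (c), write the function as an XOR of indicators of single points. Each is a product of $n$ local bits. For (d), build such a product one factor at a time, using $u_j\cdot\bigoplus_ia_i=\bigoplus_iu_ja_i$.
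\end{IEEEproof}

The device of one copy per point also lets a control set switch the noise on and off as a function of its joint data, although none of its members knows these data.

\begin{lemma}[Erasure on Demand]\label{lem:erase}
Let $A$ be a control set of $f$. Let each $i\in A$ hold a record $z_i$ from a finite set, and let $\mathcal E$ be a public set of tuples of records. With copies of $P^f_{1/2}$, the $n$ parties can generate one bit each such that the resulting string is uniform on $\{0,1\}^n$ if $(z_i)_{i\in A}\in\mathcal E$, and uniform on the even-parity strings otherwise.
\end{lemma}
\begin{IEEEproof}
Let $\mathbf y$ be a witness, and use one copy for each $\mathbf z'\in\mathcal E$. A party $i\in A$ inputs $y_i$ if $z_i=z_i'$, and $y_i\oplus1$ otherwise. A party $i\notin A$ inputs $y_i$. The value of $f$ on this input is $1$ exactly if $\mathbf z=\mathbf z'$. Each party XORs its outputs from these copies and from one copy of $\Pc$.
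\end{IEEEproof}

In the first case, we say that $A$ \emph{erases}.

\section{Distillation without Communication}\label{sec:dist}
\subsection{The Two-Block Protocol}
The protocols of~\cite{bs,ew} apply a noisy box only when the current parity is wrong. Testing for this requires the input of every party. We avoid the test. The parties form two blocks, and each block keeps a counter driven by its own outputs. A block erases only when its counter is zero, where an erasure hardly changes the distance between the counters. The idea of steering by many nearly harmless disturbances is borrowed from the use of the Zeno effect in interaction-free measurement~\cite{zeno}.

Let $[n]$ be partitioned into non-empty sets $A$ and $B$, where $A$ is a control set of $f$, and $B$ is either a control set (Case~1) or a single party (Case~2). Let $g$ be a Boolean function of inputs $\mathbf z=(z_i)_{i\in A}$ from finite sets.

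\begin{protocol}[Two-Block Protocol]\label{prot}
In round $t=1,\dots,T$, party $i$ obtains a bit $b_{i,t}$. Put
\begin{align}
\alpha_t&=\prod_{i\in A}(-1)^{b_{i,t}}, & \sigma_t&=(-1)^{g(\mathbf z)}\alpha_1\cdots\alpha_t\ ,\\
\beta_t&=\prod_{i\in B}(-1)^{b_{i,t}}, & \tau_t&=\beta_1\cdots\beta_t\ ,
\end{align}
and define counters by $Y_0=Z_0=0$ and
\begin{align}
Y_t&=\max\{Y_{t-1}+\sigma_t,0\}\ ,\\
Z_t&=\max\{Z_{t-1}+\tau_t,0\}\ .
\end{align}
The bits of round $t$ come from Lemma~\ref{lem:erase}, with $A$ erasing if and only if $Y_{t-1}=0$. In Case~1, they are XORed with the bits from a second application of the lemma, with $B$ erasing if and only if $Z_{t-1}=0$.

Party $i$ finally outputs $\bigoplus_tb_{i,t}$. The only exception is the single party of $B$ in Case~2. It sets $V_0=0$ and $V_t=\beta_tV_{t-1}+1$, and outputs $1$ if and only if $V_T<0$.
\end{protocol}

Lemma~\ref{lem:erase} applies because $Y_{t-1}$ is a function of the inputs and earlier bits of the parties in $A$, and $Z_{t-1}$ is a function of the earlier bits of the parties in $B$.

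\begin{theorem}[Two-Block Distillation]\label{thm:two}
For $T=h^3$ with $h$ a positive integer, the XOR of the outputs of Protocol~\ref{prot} equals $g(\mathbf z)$ with probability at least $1-3/\sqrt h$. Hence, for every $0<\varepsilon<1$ and every function $g$ of the inputs of $A$,
\begin{equation}
P^f_\varepsilon\to^*P^g\ .
\end{equation}
\end{theorem}
\begin{IEEEproof}
Condition on the first $t-1$ rounds. If no block erases in round $t$, then $\alpha_t=\beta_t$ is a uniform sign. Otherwise, $\alpha_t$ and $\beta_t$ are independent uniform signs. In particular, $\sigma_1,\dots,\sigma_T$ are independent uniform signs, and so are $\tau_1,\dots,\tau_T$.

Let $U_t=\sigma_tY_t$. Then
\begin{equation}\label{eq:U}
U_t=\begin{cases}\alpha_tU_{t-1}+1&\text{if $A$ does not erase,}\\ (1+\sigma_t)/2&\text{if $A$ erases.}\end{cases}
\end{equation}
In Case~1, let $V_t=\tau_tZ_t$, which obeys the same recursion with $B,\beta,\tau$ in place of $A,\alpha,\sigma$. In Case~2, the counter $V_t$ of the protocol also obeys it, with $B$ never erasing.

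We first show that $D_t=U_t-V_t$ stays small. If no block erases, then $D_t=\alpha_tD_{t-1}$. If only $A$ erases, then $U_{t-1}=0$ and
\begin{equation}
D_t=\beta_tD_{t-1}+(\sigma_t-1)/2\ .
\end{equation}
Since $\beta_t$ is independent of $\sigma_t$, the conditional mean of $D_t^2$ is $D_{t-1}^2+1/2$. The same holds if only $B$ erases. If both erase, then $D_{t-1}=0$ and $D_t=(\sigma_t-\tau_t)/2$, with the same result. So $\E D_T^2$ is half the expected number of rounds with an erasure.

In a round where $A$ erases, $Y_t$ and $Y_t^2$ both grow by $1/2$ on average. In any other round, they grow by $0$ and $1$ on average. The expected number of erasures by $A$ is therefore $2\E Y_T\le2(\E Y_T^2)^{1/2}\le2\sqrt T$. The same bound holds for $B$, so
\begin{equation}\label{eq:D}
\E D_T^2\le2\sqrt T\ .
\end{equation}

We next show that $Y_T$ is large. Unrolling its recursion gives $Y_T=\max_{0\le s\le T}(\sigma_{s+1}+\dots+\sigma_T)$. This is distributed as the maximum of a simple random walk $S_0=0,S_1,\dots,S_T$. By the reflection principle~\cite[Ch.~III]{feller}, for every integer $m\ge0$,
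\begin{equation}\label{eq:Y}
\Pr[Y_T=m]=\Pr\big[S_T\in\{m,m+1\}\big]\le T^{-1/2}\ ,
\end{equation}
since $S_T$ can take only one of these two values.

Let $\tau=\pm1$ represent the XOR of the outputs of $B$. In both cases, $V_T=\tau|V_T|$. The protocol fails exactly if $\tau\ne\sigma_T$, and then $|D_T|=Y_T+|V_T|\ge Y_T$. By (\ref{eq:D}), (\ref{eq:Y}), and Markov's inequality, the failure probability is at most
\begin{equation}
\Pr[Y_T<h]+\Pr[|D_T|\ge h]\le\frac h{\sqrt T}+\frac{2\sqrt T}{h^2}=\frac3{\sqrt h}\ .
\end{equation}
The protocol uses finitely many copies of $P^f_{1/2}$, so Lemma~\ref{lem:known}(a) gives the claim for all $\varepsilon$.
\end{IEEEproof}

Corollary~\ref{cor:mono} below shows that two blocks cannot be replaced by three.

\subsection{PR Boxes with Noise on Several Inputs}
Using a noisy input only when a counter is near zero also helps against more general noise. We begin with two parties, Alice and Bob. For a box $Q(a,b|x,y)$, let $e_{xy}=\Pr[a\ne b\,|\,x,y]$. After XORing with $\Pc$, the box has uniform marginals and is determined by these four numbers. We write its outputs as signs $\alpha,\beta$.

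Consider protocols in which Alice and Bob query copies of $Q$ in the same fixed order and output real numbers $U$ and $V$. We require that these take finitely many values and have mean $0$ and variance $1$ on every input. Let $\mathcal S\subseteq[-1,1]^4$ be the closure of the set of resulting vectors $(\rho_{00},\rho_{01},\rho_{10},\rho_{11})$, where $\rho_{xy}=\E[UV|x,y]$. As in the study of macroscopic locality~\cite{nw}, we pass to Gaussian variables.

\begin{lemma}[Gaussian Outputs]\label{lem:gauss}
For each $\rho\in\mathcal S$, there is a sequence of such protocols in which, on input $(x,y)$, the mean of $\phi(U,V)$ converges to its value for standard Gaussians of correlation $\rho_{xy}$. This holds for every $\phi$ that is $O(1+U^2+V^2)$ and continuous outside finitely many lines parallel to the axes.
\end{lemma}
\begin{IEEEproof}
Repeat a protocol $m$ times independently, add the outputs, and divide by $\sqrt m$. The central limit theorem and a diagonal argument give convergence in distribution for all four inputs. The second moments equal those of the limit, so $U^2+V^2$ is uniformly integrable. The exceptional lines have probability zero in the limit.
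\end{IEEEproof}

We may thus append one more step to these protocols and calculate the resulting point of $\mathcal S$ as if $(U,V)$ were Gaussian.

\begin{theorem}[Bipartite Distillation]\label{thm:bip}
We have $Q\to^*\PR_2$ in each of the following cases:
\begin{enumerate}
\item[(a)] $e_{00}=e_{01}=0$ and $e_{10}\ne e_{11}$;
\item[(b)] $e_{00}=0$ and $e_{11}>40(e_{01}+e_{10})$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
(a) Let Bob XOR a shared random bit $k$ to his input, and let Alice XOR $xk$ to her output. The new box has $\E[\alpha\beta]=1$ for $x=0$, and $\E[\alpha\beta]=(-1)^y\gamma$ for $x=1$, where $\gamma=e_{11}-e_{10}$. Since Alice can also XOR $x$ to her output, we may assume $\gamma>0$.

Among the points of $\mathcal S$ with $\rho_{00}=\rho_{01}=1$, choose one that maximizes $\Delta=\rho_{10}-\rho_{11}$. It exists by compactness, and $\Delta\ge2\gamma>0$. Suppose that $\Delta<2$. Then $\rho_{10}$ and $\rho_{11}$ are not both in $\{-1,1\}$, so the numbers
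\begin{equation}
m_y=\sqrt{2(1-\rho_{1y}^2)/\pi}
\end{equation}
satisfy $m_0+m_1>0$. On input $(1,y)$, the number $m_y$ is the mean of $|V|$ given $U=0$.

Take $u,w>0$ and use one more box. Bob inputs $y$ if $V\ge0$, and $y\oplus1$ otherwise. He outputs $\beta V$. If $x=1$ and $|U|<w$, Alice inputs $1$ and outputs $\alpha u$. Otherwise, she inputs $0$ and outputs $\alpha U$. Both outputs have mean zero, and the correlations for $x=0$ are unchanged.

For $x=1$, let $p=\Pr[|U|<w]$, and let $w\to0$ with $u$ fixed. As $\E[U^2;|U|<w]=o(p)$, Alice's output has variance $1+u^2p+o(p)$. The product of the outputs has mean
\begin{multline}
\E[UV;|U|\ge w]+(-1)^y\gamma u\,\E[|V|;|U|<w]\\
=\rho_{1y}+(-1)^y\gamma um_yp+o(p)\ .
\end{multline}
After Alice rescales to variance one, $\Delta$ has become
\begin{equation}
\Delta+p\left(\gamma u(m_0+m_1)-\Delta u^2/2\right)+o(p)\ .
\end{equation}
For small $u$ and then small $w$, this exceeds $\Delta$, a contradiction. So $(1,1,1,-1)\in\mathcal S$, and the signs of $U$ and $V$ approximate the PR box.

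(b) Put $q=e_{11}$ and $s=e_{01}+e_{10}$. Mix $Q$, with weight $1$, and the local boxes $P^{1\oplus x\oplus y}$, $P^y$, and $P^x$, with weights $s$, $s-e_{01}$, and $s-e_{10}$. After normalization, this gives the point $(1-\eta,1-\eta,1-\eta,1-\zeta)\in\mathcal S$ with
\begin{equation}
\eta=\frac{2s}{1+2s}\ ,\qquad\zeta=\frac{2q+4s}{1+2s}\ .
\end{equation}
Here, $c:=\zeta-30\eta>0$. Among all points of $\mathcal S$ of this form with $\eta\le1$ and $\zeta-30\eta\ge c$, choose one with minimal $\eta$. Suppose that $\eta>0$, and let $w=\sqrt\eta$.

Use one more copy of $Q$. Alice inputs the indicator $X$ of $0<U<w$ and outputs $\alpha U$. Bob inputs the indicator $Y$ of $-w<V<0$ and outputs $\beta V$. Means and variances are unchanged, and $\alpha\ne\beta$ has probability $e_{10}X+e_{01}Y+(q-s)XY$. Let
\begin{equation}
m=\E[U^2X]=\E[V^2Y]\le\frac{w^3}{3\sqrt{2\pi}}\le\frac{w^3}7\ .
\end{equation}
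If $U$ and $V$ have correlation $r$, then $\E[UVX]=\E[UVY]=rm$. By the Cauchy--Schwarz inequality, $M=-\E[UVXY]$ lies in $[0,m]$. The new correlation $r'$ therefore satisfies
\begin{equation}\label{eq:gain}
r'-r=2(q-s)M-2srm\le2qm\le\frac{2qw^3}7\ .
\end{equation}

For $r=1-w^2$, we have $1-r^2=w^2(1+r)$. On the square $[-w,w]^2$, the exponent of the Gaussian density is then at least $-1$, so the density is at least $1/(2\sqrt2\,\pi ew)$. This gives $M\ge w^3/(8\sqrt2\,\pi e)\ge w^3/100$. With $s\le q/40$, we obtain
\begin{equation}
r'-r\ge2qw^3\left(\frac{39}{4000}-\frac1{280}\right)\ge\frac{qw^3}{105}\ .
\end{equation}
So the first three correlations remain equal, and $\eta$ falls by at least $qw^3/105$. By (\ref{eq:gain}), $\zeta$ falls by at most $30$ times that amount. This contradicts the minimality of $\eta$.

Hence, $\eta=0$ and $\zeta>0$. In the limit, the signs of $U$ and $V$ agree on three inputs and differ with positive probability on $(1,1)$. This is either the PR box or a box $\PR_{2,\varepsilon}$, to which Lemma~\ref{lem:known}(b) applies.
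\end{IEEEproof}

If $e_{00}=e_{01}=0$, the largest CHSH value of $Q$ is $2+2|e_{11}-e_{10}|$. So (a) covers every box of this kind that violates a CHSH inequality, however weakly. Up to relabeling, these are the non-local boxes on the four-dimensional faces of the simplex where the PR box is disturbed on two input pairs that share an input. These faces contain all sixteen three-dimensional faces left open in~\cite{brito}. By~\cite{cc}, all boxes in Theorem~\ref{thm:bip} make communication complexity trivial.

\begin{corollary}[Optimal Dimension]\label{cor:dim}
The set of bipartite boxes $Q$ with $Q\to^*\PR_2$ lies in a union of six-dimensional faces of the non-signaling polytope, and it has non-empty interior in such a face.
\end{corollary}
\begin{IEEEproof}
The condition $e_{00}=0$ defines a six-dimensional face. Part (b) covers a neighborhood of $\PR_2$ in it.

For the converse, the maximal correlation of a box with binary outputs is the largest absolute value, over all inputs, of the correlation coefficient of $a$ and $b$. Wirings without shared randomness cannot increase it~\cite{bg}. If $Q\to^*\PR_2$, fix the shared randomness of each protocol to a value with at least average CHSH value. The resulting boxes still converge to $\PR_2$, the only box of CHSH value $4$. So $Q$ has maximal correlation $1$, which forces $e_{xy}\in\{0,1\}$ for some input.
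\end{IEEEproof}

Theorem~\ref{thm:two} carries part (a) over to $n$ parties.

\begin{theorem}[$n$-PR Boxes with Two Noisy Inputs]\label{thm:npr}
Let $P$ be an $n$-partite box whose output parity is even whenever $x_1\cdots x_{n-1}=0$. Let $e_y$ be the probability of odd parity on input $(1,\dots,1,y)$. If $e_0\ne e_1$, then $P\to^*\PR_n$.
\end{theorem}

The boxes of~\cite[Theorem~1]{ew} have $e_0=0$.

\begin{IEEEproof}
For $n=2$, this is Theorem~\ref{thm:bip}(a). Let $n\ge3$, and XOR $P$ with $\Pc$. The parties run the protocol of Theorem~\ref{thm:bip}(a) for the box $Q$ with $e_{0y}=0$ and $e_{1y}=e_y$. The set $A=[n-1]$ plays Alice with input $x_1\cdots x_{n-1}$, and party $n$ plays Bob with input $x_n$. Given the shared randomness, Alice's view will always be a function of the records (inputs and earlier outputs) of the parties in $A$.

To simulate the next copy of $Q$, use one copy of $P$ for each tuple of records for which Alice would input $1$. A party in $A$ inputs $1$ if and only if its record matches the tuple. Party $n$ uses Bob's input in all these copies. Each party XORs its outputs and one output of $\Pc$. The XOR of the bits of $A$ and the bit of party $n$ are then distributed as the outputs of $Q$.

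At the end, party $n$ holds Bob's output $b$, and Alice's output is a function $g$ of the records of $A$. With probability close to one, $g\oplus b=x_1\cdots x_n$. It remains to compute $g$. If party $n$ uses a uniformly random input, $P$ becomes $P^f_\varepsilon$ with $f=x_1\cdots x_{n-1}$ and $\varepsilon=(e_0+e_1)/2\in(0,1)$. Since $A$ is a control set of $f$, Theorem~\ref{thm:two} computes $g$. Party $n$ XORs $b$ to its output.
\end{IEEEproof}

\section{Amplification with Partial Communication}\label{sec:amp}
\subsection{An Upper Bound}
Fix a set $K\subseteq[n]$ with $|K|\ge2$ and a map $\varphi:[n]\to K$ that is the identity on $K$. Call $A\subseteq K$ \emph{admissible} if $A$ is a control set, and $K\setminus A$ is a control set or has at most one element.

\begin{theorem}[Sufficient Number of Channels]\label{thm:upper}
We have $N_\varepsilon(f)\le n-|K|$ for all $0<\varepsilon<1$ if
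\begin{enumerate}
\item[(i)] for every monomial $I$, the set $\varphi(I)$ lies in an admissible set, or
\item[(ii)] every pair of parties in $K$ lies in an admissible set.
\end{enumerate}
In case (ii), the same resources yield every $n$-partite full-correlation box.
\end{theorem}
\begin{IEEEproof}
Each party $i\notin K$ gets one channel to $\varphi(i)$. It sends its input and all its box outputs, and the recipient XORs these outputs to its own. In Lemma~\ref{lem:erase}, the parties outside the control set use constant inputs. So the lemma, and with it Theorem~\ref{thm:two}, holds with $K$ in place of $[n]$. For admissible $A\ne K$, the parties in $K$ can thus compute any function of the data held in $A$.

The same is true if $A=K$ is admissible. Fixing the other inputs to those of a witness gives $\PR_{|K|,\varepsilon}$ up to negated inputs, and Lemma~\ref{lem:known}(b) and (c) apply.

In case (i), the parties compute each monomial and XOR the results. In case (ii), they use Lemma~\ref{lem:known}(d). The parties outside $K$ output $0$.
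\end{IEEEproof}

The case where $K$ itself is a control set is the isolation method of~\cite{ew}. Theorem~\ref{thm:two} permits sets $K$ of up to twice the size. Since every $f$ has a control set of size two, $N_\varepsilon(f)\le n-2$ always holds.

\subsection{Lower Bounds}
Call a party \emph{silent} if it has no outgoing channel. We use two observations.

First, if $i$ and $j$ are silent, non-signaling allows us to let all other parties query all copies and finish before $i$ and $j$ start. Let $\Lambda$ consist of all randomness of the protocol and everything the other parties see, send, and output. Their box outputs are independent uniform bits, so the distribution of $\Lambda$ depends neither on $x_i,x_j$ nor on $\varepsilon$. Given $\Lambda$, the copies are independent bipartite boxes between $i$ and $j$. They have uniform marginals and correlators $\pm(1-2\varepsilon f')$, where $f'$ is $f$ with the other inputs to that copy fixed.

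Second, if $i$ and $j$ lie in a common monomial, the coefficient of $x_ix_j$ in $f$ is a non-zero polynomial in the other variables. So some restriction of $f$ to $x_i,x_j$ has an odd number of ones. Computing that restriction is the CHSH game up to relabeling.

\begin{theorem}[Obstruction from Pairs]\label{thm:pair}
Let $\varepsilon\le3/4$ and $\{P^f_\varepsilon,C(G)\}\to^*P^f$. If two silent parties $i,j$ lie in a common monomial, then $\{i,j\}$ is a control set.
\end{theorem}
\begin{IEEEproof}
Otherwise, no restriction $f'$ has exactly one $1$. If $f'$ has an even number of ones, it is affine, and the bipartite box is local. If it has three, the correlators are $(1,\rho,\rho,\rho)$ up to relabeling, with $\rho=1-2\varepsilon\ge-1/2$. There are three unit vectors with pairwise inner products $\rho$. Assign the first to both inputs of the perfectly correlated pair, and the others to the two remaining inputs. The correlators are then inner products of unit vectors, so the box is quantum by Tsirelson's theorem~\cite{tsi}.

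Given $\Lambda$, parties $i$ and $j$ thus follow a quantum strategy, and all other outputs are fixed. They win the CHSH game with probability at most $\cos^2(\pi/8)$~\cite{tsi}. By the second observation, they cannot compute $f$.
\end{IEEEproof}

Call a party \emph{idle} if it occurs in no monomial. The next proof uses the Fourier method that H{\o}yer and Rashid~\cite{hr} applied to non-adaptive protocols.

\begin{theorem}[Obstruction from Idle Parties]\label{thm:idle}
If $f$ has $k$ idle parties, then for all $0<\varepsilon<1$,
\begin{equation}
N_\varepsilon(f)\ge\min\{\Ns(f),k-1\}\ .
\end{equation}
\end{theorem}
\begin{IEEEproof}
Suppose that a graph $G$ with fewer than $k-1$ edges suffices. Then two idle parties $i,j$ are silent. Fix a protocol with $m$ copies, an input, and $\Lambda$. The box inputs of $i$ and $j$ have no effect. Party $i$ receives a uniform string $\mathbf c\in\{0,1\}^m$, and party $j$ receives $\mathbf c\oplus\mathbf s\oplus\mathbf w$. Here, $\Lambda$ determines $\mathbf s$ and a set $L$ of copies. The bits $w_t$ are independent, equal to $1$ with probability $\varepsilon$ for $t\in L$, and zero otherwise.

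Let $F$ and $H$ be the $\pm1$-valued output functions of $i$ and $j$, with the sign of $F$ chosen so that success means $FH=1$. With $\rho=1-2\varepsilon$, the Fourier expansion gives
\begin{equation}
\mu:=\E[FH]=\sum_{S\subseteq[m]}z_S\,\rho^{|S\cap L|}\ ,
\end{equation}
where $z_S=\hat F(S)\hat H(S)\prod_{t\in S}(-1)^{s_t}$. By Parseval's identity and the Cauchy--Schwarz inequality, $\sum_S|z_S|\le1$. If every copy is replaced by $\Pc$, then $\mu$ becomes $\mu_0=\sum_Sz_S$. Let $b$ be the sum of $|z_S|$ over all $S$ that meet $L$. Then $\mu\le1-(1-|\rho|)b$ and $|\mu-\mu_0|\le2b$, so
\begin{equation}
1-\mu_0\le\Big(1+\frac2{1-|\rho|}\Big)(1-\mu)\ .
\end{equation}

Averaging over $\Lambda$ shows that $C(G)$ and shared randomness alone compute $f$. No monomial can then meet two connected components of the undirected graph underlying $G$, since two non-communicating groups would win the CHSH game with probability above $3/4$. So $G$ has at least $\Ns(f)$ edges.
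\end{IEEEproof}

\subsection{Exact Numbers of Channels}
Let $\omega(f)\ge2$ be the largest size of a set of parties in which every pair is a control set.

\begin{corollary}\label{cor:omega}
Let $\varepsilon\le3/4$, and let every two parties lie in a common monomial, as they do whenever $f$ has degree $n$. Then
\begin{equation}
n-\omega(f)\le N_\varepsilon(f)\le n-\min\{\omega(f),4\}\ .
\end{equation}
\end{corollary}
\begin{IEEEproof}
By Theorem~\ref{thm:pair}, at most $\omega(f)$ parties are silent. Conversely, take a set $K$ of size $\min\{\omega(f),4\}$ in which all pairs are control sets. Every pair is then admissible, and Theorem~\ref{thm:upper}(ii) applies.
\end{IEEEproof}

\begin{corollary}[Three Parties]\label{cor:three}
Let $n=3$. If $f=x_1(x_2\vee x_3)$ up to a permutation of the parties, then $N_\varepsilon(f)=1$ for $\varepsilon\le3/4$. For every other $f$, we have $N_\varepsilon(f)=0$ for all $0<\varepsilon<1$.
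\end{corollary}
\begin{IEEEproof}
Take $K=[3]$. Every monomial of size two is minimal, hence admissible. This settles degree two by Theorem~\ref{thm:upper}(i). If $f$ has degree three, its support is a subset of $\{110,101,011,111\}$ of odd size. For a single point, $K$ is a control set. For $\{110,101,011\}$, every pair is a control set. Theorem~\ref{thm:upper}(ii) applies to both. The three remaining supports give the exceptional function, which has $\omega(f)=2$, so Corollary~\ref{cor:omega} applies.
\end{IEEEproof}

\begin{corollary}[One Monomial]\label{cor:mono}
For $f=x_1\cdots x_r$ with $2\le r<n$, and for all $0<\varepsilon<1$,
\begin{equation}
N_\varepsilon(f)=\min\{r-1,\,n-r-1\}\ .
\end{equation}
\end{corollary}
\begin{IEEEproof}
Here, $\Ns(f)=r-1$. Apply Theorem~\ref{thm:upper}(i) with $K=[r+1]$, and Theorem~\ref{thm:idle} with $k=n-r$.
\end{IEEEproof}

In particular, $x_1x_2$ needs no channel among three parties and one channel among four. So Theorem~\ref{thm:two} fails for the three blocks $\{1,2\},\{3\},\{4\}$.

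\section{Examples}\label{sec:ex}
For connected hypergraphs of monomials, \cite[Theorem~5]{ew} states the bound
\begin{equation}\label{eq:old}
\max\{0,\ n-1-\max_Im_I\}\ ,
\end{equation}
where $m_I$ counts the parties that occur in the monomial $I$ and in no other. If the maximum is attained at a minimal monomial $I$ and there are other monomials, then $m_I<|I|$, and Theorem~\ref{thm:upper} with $K=I$ is at least as strong. For a single monomial, Corollary~\ref{cor:mono} gives (\ref{eq:old}), whereas letting all idle parties communicate, as in~\cite{ew}, takes one more channel.

\subsection{Examples of Amplifiable Systems}
\emph{Threshold functions.} Let $2\le r<n$, and let $f(\mathbf x)=1$ if and only if at least $r$ inputs are $1$. The control sets are the non-empty sets of size at most $r$. Theorem~\ref{thm:upper}(ii) with $|K|=\min\{n,2r\}$ gives
\begin{equation}
N_\varepsilon(f)\le\max\{0,\,n-2r\}\ .
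\end{equation}
All $m_I$ vanish, so (\ref{eq:old}) is $n-1$, and the best use of isolation takes $n-r$ channels. For the majority function, $r=\lceil n/2\rceil$, we need none. In fact, $P^f_\varepsilon\to^*P^g$ for every $g$.

\emph{Svetlichny boxes.} For $f=\bigoplus_{i<j}x_ix_j$, every pair is a control set. Hence, $N_\varepsilon(f)\le\max\{0,n-4\}$, against $n-1$ in (\ref{eq:old}).

\emph{Random functions.} Let $f$ be uniform among the functions without affine part, which are those that vanish on all inputs of weight at most one. Let $d=\lfloor\log_2n\rfloor-1$. For large $n$ and a fixed set of $d$ parties, at least $2^{n-d-1}$ restrictions of $f$ to this set are independent and uniform. Each has exactly one $1$ with probability at least $2^{d-n/2}$. So the set fails to be a control set with probability at most $\exp(-2^{n/2-1})$. By a union bound and Theorem~\ref{thm:upper}(ii), almost all $f$ satisfy
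\begin{equation}
N_\varepsilon(f)\le n-2\lfloor\log_2n\rfloor+2\ .
\end{equation}
For almost all $f$, the value of (\ref{eq:old}) is $n-1$.

\subsection{Examples of Systems that Need Communication}
Let $\varepsilon\le3/4$. For $f=x_1(x_2\vee\dots\vee x_n)$, every control pair contains party $1$. Corollary~\ref{cor:omega} gives $N_\varepsilon(f)=n-2$, so the general bound $n-2$ is tight. It also follows that the assumption of~\cite{ew2} cannot be dropped in general.

Now let $n\ge5$ and
\begin{equation}
f=x_1x_2\oplus x_1x_2\cdots x_n=x_1x_2(1\oplus x_3\cdots x_n)\ .
\end{equation}
The set $\{1,2,3\}$ is a control set with witness $(1,1,0,1,\dots,1)$. Every restriction of $f$ to two of the variables $x_3,\dots,x_n$ is constant or a NAND, so no such pair is a control set. Hence, $\omega(f)=3$ and
\begin{equation}
N_\varepsilon(f)=n-3\ .
\end{equation}
But $m_{[n]}=n-2$, so (\ref{eq:old}) would give a single channel. The bound (\ref{eq:old}) is therefore false in general. The large monomial cannot be isolated here: the term $x_1x_2$ is multiplied by the same unknown noise bit and cannot be subtracted.

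\section{Conclusion}
Noisy inputs do little harm if they are used only when a suitable counter is near zero. This principle removes the communication from the amplification of many full-correlation boxes and reduces it for almost all of them. It also distills PR boxes from noise on several inputs, up to a set of the largest possible dimension in the bipartite case.

We have not determined $N_\varepsilon(f)$ for every $f$. The bounds of Corollary~\ref{cor:omega} first differ for five parties in which every pair is a control set, and the exceptional three-party function is open for $\varepsilon>3/4$. Our protocols are also not efficient: Protocol~\ref{prot} uses a number of copies exponential in $T$, and the proof of Theorem~\ref{thm:bip} gives no rate. Finally, it remains open exactly which bipartite boxes with a perfectly correlated input pair can be distilled to the PR box.

\end{document}
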